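\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\FinSet}{\mathsf{FinSet}}
\newcommand{\Data}{\mathsf{DecData}}
\newcommand{\calg}{\mathsf{CospanAlg}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\Hypgl}{\mathsf{Hyp}_{\mathsf{gl}}}
\newcommand{\SMC}{\mathsf{SMC}}
\newcommand{\Corel}{\mathsf{Corel}}
\newcommand{\Cospan}{\mathsf{Cospan}}
\newcommand{\Kan}{\mathsf{Kan}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Et}{\mathsf{Et}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Dynam}{\mathsf{Dynam}}
\newcommand{\sarel}{\mathsf{SARel}_{\mathrm H}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cp}{\mathord{\fatsemi}}
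\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\define}[1]{\emph{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The recipe for black box functors is complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
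\maketitle

\begin{abstract}
A black box functor assigns to an open network the behaviour seen at its boundary, in a way that respects interconnection. Fong and Sarazola gave a recipe for such functors by showing that the decorated corelations construction is a functor from \emph{decorating data} to hypergraph categories, whose first stage is a left Kan extension. We give a universal property of the whole construction: symmetric monoidal functors from a decorated corelations category to an idempotent complete category $\cS$ are the same as morphisms of decorating data into the Frobenius monoids of $\cS$. This classifies all black box functors on a given decorated corelations category. We then show that the construction has a right adjoint at a hypergraph category exactly when certain idempotents split there, and that these hypergraph categories form a reflective sub-2-category of decorating data. With no hypothesis at all, the 2-category of hypergraph categories is the Dwyer--Kan localisation of the category of decorating data. As an example, we show that every semialgebraic black box functor for Baez and Pollard's open dynamical systems is a steady state functor.
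\end{abstract}

\section{Introduction}

Circuits, reaction networks and tensor networks are built by wiring smaller pieces together, and the behaviour of the whole can be computed from the behaviours of the pieces. Hypergraph categories make this precise. Networks are the morphisms of one hypergraph category, behaviours are the morphisms of another, and the passage between them is a hypergraph functor, known as a black box functor \cite{BF,BP}. In this paper we ask for a description of \emph{all} black box functors on a given category of networks.

An example suggests the answer. In Baez and Pollard's category $\Dynam$, a morphism is a cospan of finite sets $X\xrightarrow{i}N\xleftarrow{o}Y$ together with a polynomial vector field $v$ on $\R^N$. Their black box functor \cite{BP} sends it to the relation
\[
\{(i^*c,I,o^*c,O)\mid v(c)+i_*I-o_*O=0\}
\]
that holds between boundary concentrations and flows in a steady state. This relation is a composite of three simpler ones. The first depends only on $i$, and feeds the inflow into the system. The second adds $v(c)$ to the flow. The third is the transpose of the relation attached to $o$. We shall see that this shape is forced, in complete generality.

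The general setting is that of decorated corelations \cite{Fon18}, which extend decorated cospans \cite{Fon15}. The input, called \emph{decorating data}, consists of a finitely cocomplete category $\cC$, a suitable factorisation system $(\cE,\cM)$, and a lax monoidal functor $F$ that says which decorations each object can carry. The output is a hypergraph category $F\Corel$. Fong and Sarazola \cite{FSa} proved that this is a functor, and that it factors as
\[
(-)\Corel\colon\ \Data\xrightarrow{\ \Kan\ }\calg\xrightarrow{\ \Phi\ }\Hyp,
\]
where $\Kan$ is a reflection onto the subcategory of \emph{cospan algebras}. They also built a functor $\Alg\colon\Hyp\to\calg$, which they present as a left adjoint of $\Phi$ (see Remark~\ref{rmk.left}), and used it to obtain every hypergraph category and functor up to equivalence.

This leaves two gaps. First, the two adjunctions point in opposite directions, so they do not combine into a universal property of $F\Corel$. To obtain an arbitrary functor out of $F\Corel$ one must discard the data $F$ and present the domain afresh. Second, knowing that every hypergraph functor has a presentation does not tell us how $\Hyp$ is built from $\Data$.

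Our first result closes the first gap. For an idempotent complete symmetric monoidal category $\cS$, let $\Et(\cS)$ be the category of special commutative Frobenius monoids in $\cS$ and \emph{monoid} homomorphisms. It is finitely cocomplete, and with the sets $\cS(I,-)$ it forms decorating data $\Dec(\cS)$.

\begin{thm*}[Theorem~\ref{thm.universal}]
For all decorating data $F$ there is a natural isomorphism of groupoids
\[
\SMC(F\Corel,\cS)\ \cong\ \Data(F,\Dec(\cS)),
\]
where the left side consists of symmetric monoidal functors. The functor corresponding to a morphism $(A,\alpha)$ sends a cospan $(i,o)$ decorated by $s$ to
\[
(Ao)^\dagger\circ(\text{multiplication by }\alpha(s))\circ Ai .
\]
\end{thm*}

Every symmetric monoidal category embeds in an idempotent complete one, so this classifies the functors from $F\Corel$ to any target. One would like to go further and say that $(-)\Corel$ reflects $\Data$ onto $\Hyp$. That statement is false, and we determine exactly where it fails. A parallel pair of monoid homomorphisms in a hypergraph category determines an idempotent. We say that the category \emph{has gluings} if each such idempotent is split by a monoid homomorphism.

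\begin{thm*}[Theorems~\ref{thm.sharp} and~\ref{thm.reflect}]
The functor $(-)\Corel\colon\Data\to\Hyp$ has a right adjoint at $\cH$, in the ordinary or in the bicategorical sense, if and only if $\cH$ has gluings. The counit is then an isomorphism. The right adjoint embeds the hypergraph categories with gluings as a reflective sub-2-category of $\Data$.
\end{thm*}

Our last main result closes the second gap, for all hypergraph categories.

\begin{thm*}[Theorem~\ref{thm.local}]
The functor $(-)\Corel$ exhibits the 2-category $\Hyp$ as the Dwyer--Kan localisation of the ordinary category $\Data$ at the morphisms that it sends to equivalences.
\end{thm*}

For comparison, Fong and Spivak \cite{FSp} proved that the ordinary category of objectwise free hypergraph categories is equivalent to that of cospan algebras over labelled finite sets, and noted that this description does not see natural transformations. The last two theorems recover them.

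Several of our ideas have precedents. The category $\Cospan(\FinSet)$ is free on a Frobenius monoid \cite{Lac,RSW}, and when $\cC$ is a category of labelled finite sets our first theorem can be assembled from this fact and \cite{FSp,FSa}. For general $\cC$ one must also account for coequalisers. We do so by splitting separability idempotents, a standard technique for separable algebras in additive categories \cite{Car,CHS}. In the linear setting, Knop \cite{Kno} described tensor functors from his tensor envelopes to vector spaces by left exact functors. Coulembier, Harman and Snowden \cite{CHS} described tensor functors out of oligomorphic tensor categories by left exact functors into the opposite of the category of \'etale algebras. Our first theorem is a non-additive, decorated counterpart of these results, and we borrow the notation $\Et$ from \cite{CHS}. The right adjoint in our second theorem has an order-enriched analogue in the adjunction of Bonchi, Santamaria, Seeber and Soboci\'nski between doctrines and cartesian bicategories \cite{BSSS}. The third theorem uses a localisation criterion that goes back to Hinich \cite{Hin}.

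\paragraph{Outline}
Section~\ref{sec.background} fixes notation and states the results we need from \cite{Fon18,FSa}. Section~\ref{sec.et} constructs $\Dec(\cS)$, and Section~\ref{sec.universal} proves the universal property. Section~\ref{sec.gluings} determines where the right adjoint exists, and Section~\ref{sec.local} proves the localisation theorem, with one general lemma deferred to Appendix~\ref{app}. In Section~\ref{sec.application} we return to reaction networks. We classify their semialgebraic black box functors, and find that the semantic category is an example without gluings.

\section{Background}\label{sec.background}

Throughout, monoidal means symmetric monoidal, and monoidal functors are strong unless called lax. We suppress associators and unitors. A functor is \define{right exact} if it preserves finite colimits. The objects of $\Data$, $\Hyp$ and $\SMC$ are small relative to a fixed universe.

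\subsection{Frobenius monoids and hypergraph categories}

By a \define{Frobenius monoid} we always mean a special commutative one: a commutative monoid $(X,\mu,\eta)$ that is also a cocommutative comonoid $(X,\delta,\epsilon)$, with
\[
(\id\otimes\mu)(\delta\otimes\id)=\delta\mu=(\mu\otimes\id)(\id\otimes\delta),\qquad \mu\delta=\id .
\]
Two connected string diagrams in these four maps are equal whenever they have the same numbers of inputs and outputs \cite{Lac,RSW}. The unit $I$, a tensor product of Frobenius monoids, and the image of a Frobenius monoid under a monoidal functor all carry induced Frobenius structures.

The maps $\cu_X=\delta\eta$ and $\ca_X=\epsilon\mu$ make $X$ its own dual. So every morphism $f\colon X\to Y$ between the underlying objects of Frobenius monoids has a \define{transpose} $f^\dagger\colon Y\to X$, determined by either of the equations
\[
\ca_Y(f\otimes\id)=\ca_X(\id\otimes f^\dagger),\qquad (f\otimes\id)\cu_X=(\id\otimes f^\dagger)\cu_Y .
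\]
Transposition is an involution that reverses composition and commutes with $\otimes$ and with monoidal functors. We have $\mu^\dagger=\delta$ and $\eta^\dagger=\epsilon$.

\begin{defn}
A \define{hypergraph category} is a monoidal category with a specified Frobenius structure on each object, such that the structures on $I$ and on $X\otimes Y$ are the induced ones. A \define{hypergraph functor} is a monoidal functor $G$ such that the specified structure on each $GX$ is induced from that on $X$.
\end{defn}

We write $\SMC$ and $\Hyp$ for the 2-categories of monoidal categories and of hypergraph categories. In both, the 2-cells are the monoidal natural isomorphisms. Nothing is lost by this: all objects of a hypergraph category have duals, so every monoidal natural transformation between monoidal functors out of it is invertible.

We write $\bar\cS$ for the idempotent completion of a monoidal category $\cS$. It contains $\cS$ as a full monoidal subcategory, and $\cS\mapsto\bar\cS$ is a 2-functor.

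\subsection{Decorating data}

Let $\cC$ be finitely cocomplete. Isomorphism classes of cospans in $\cC$, composed by pushout, form a hypergraph category $\Cospan(\cC)$ with tensor product $+$. A morphism $f$ of $\cC$ gives cospans $f=(f,\id)$ and $f^\op=(\id,f)$. The Frobenius structure on $X$ consists of the codiagonal $\nabla\colon X+X\to X$, the map $!\colon\varnothing\to X$, and their opposites.

\begin{defn}
\define{Decorating data} consists of a finitely cocomplete category $\cC$, called the base, a factorisation system $(\cE,\cM)$ with $\cM$ stable under pushout, and a lax monoidal functor $(F,\varphi)\colon(\cC\cp\cM^\op,+)\to(\Set,\times)$. Here $\cC\cp\cM^\op\subseteq\Cospan(\cC)$ consists of the cospans whose right leg is in $\cM$. We denote the whole datum by $F$.

A morphism $(A,\alpha)\colon F\to F'$ is a right exact functor $A\colon\cC\to\cC'$ with $A(\cM)\subseteq\cM'$, together with a monoidal natural transformation $\alpha\colon F\Rightarrow F'A$. This defines the category $\Data$ of \cite{FSa}. We make it a 2-category by taking a 2-cell $(A,\alpha)\Rightarrow(B,\beta)$ to be a natural isomorphism $\theta\colon A\Rightarrow B$ with $F'(\theta_X)\alpha_X=\beta_X$ for all $X$.
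\end{defn}

Each set $FN$ is a commutative monoid, with product $s\cdot t=F\nabla(\varphi(s,t))$ and unit $1=F(!)(\varphi_\varnothing)$. The maps $Ff$, for $f$ in $\cC$, are homomorphisms, and $\varphi(s,t)=F\iota_1(s)\cdot F\iota_2(t)$. Hence $\alpha$ is the same thing as a family of monoid homomorphisms $\alpha_N\colon FN\to F'AN$ such that
\begin{equation}\label{eq.alpha}
\alpha\circ Ff=F'(Af)\circ\alpha\quad(f\in\cC),\qquad
\alpha\circ F(m^\op)=F'((Am)^\op)\circ\alpha\quad(m\in\cM).
\end{equation}

Write $\cI$ for the class of isomorphisms. Decorating data with $(\cE,\cM)=(\cI,\cC)$ is called a \define{cospan algebra}. Cospan algebras form a full subcategory $\calg$.

\subsection{Decorated corelations}

We use Fong's construction in the following form.

\begin{prop}[{\cite[Thm.~5.8, Prop.~6.1]{Fon18}}]\label{prop.fong}
Decorating data $F$ determines a hypergraph category $F\Corel$, with the same objects as $\cC$, as follows.
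\begin{enumerate}[label=(\alph*),noitemsep]
\item A morphism $\langle i,s,o\rangle\colon X\to Y$ is given by a cospan $X\xrightarrow{i}N\xleftarrow{o}Y$ and an element $s\in FN$, modulo the equivalence relation generated by
\[
\langle mi,s,mo\rangle=\langle i,F(m^\op)(s),o\rangle\qquad(m\in\cM).
\]
\item If $j,j'$ are the coprojections of the pushout of $o$ and $i'$, then
\[
\langle i',t,o'\rangle\circ\langle i,s,o\rangle=\langle ji,\ Fj(s)\cdot Fj'(t),\ j'o'\rangle .
\]
\item The tensor product is $\langle i,s,o\rangle\otimes\langle i',t,o'\rangle=\langle i+i',\varphi(s,t),o+o'\rangle$.
\item The assignment $J(i,o)=\langle i,1,o\rangle$ is a strict, identity-on-objects hypergraph functor $J\colon\Cospan(\cC)\to F\Corel$.
\end{enumerate}
\end{prop}

Fong works with the representatives for which $[i,o]\in\cE$. Factoring $[i,o]$ shows that each class in (a) has exactly one of these up to isomorphism. When $\cM=\cI$ the construction gives the decorated cospan category $F\Cospan$ of \cite{Fon15}. In general, (b) and (c) hold for arbitrary representatives because reduction $(F|_\cC)\Cospan\to F\Corel$ is the hypergraph functor that \cite[Prop.~6.1]{Fon18} attaches to the pair $(\id,\id)$. For a cospan algebra, each morphism $X\to Y$ equals $\langle\iota_1,s,\iota_2\rangle$ for a unique $s\in F(X+Y)$.

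\begin{thm}[{\cite[Props.~4.2, 4.3, Thm.~5.2, Lemma~5.3]{FSa}}]\label{thm.fs}
The formula $\langle i,s,o\rangle\mapsto\langle Ai,\alpha(s),Ao\rangle$, with monoidal constraints given by the canonical isomorphisms, makes $(-)\Corel$ a functor $\Data\to\Hyp$. There is a functor $\Kan\colon\Data\to\calg$ and a natural morphism $u_F\colon F\to\Kan F$, which is the identity on bases, such that $u_F\Corel$ is an isomorphism.
\end{thm}

The restriction of $(-)\Corel$ to $\calg$ is denoted $\Phi$. We extend $(-)\Corel$ to a 2-functor by sending a 2-cell $\theta$ to the family $J(\theta_X)$. This family is natural because $\theta_N$ identifies the apexes and decorations of $\langle Ai,\alpha(s),Ao\rangle$ and $\langle Bi,\beta(s),Bo\rangle$. It is monoidal because $\theta$ commutes with coproduct injections.

\section{The category $\Et(\cS)$}\label{sec.et}

In this section we extract decorating data from a monoidal category $\cS$. The main point is that coequalisers of Frobenius monoids are given by equations, so that every monoidal functor preserves them. The arguments are those familiar for separable algebras \cite{Car,CHS}. We give them in full, since we have no additive structure.

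\subsection{Homomorphisms}

A \define{homomorphism} of Frobenius monoids is a morphism preserving $\mu$ and $\eta$. It need not preserve $\delta$ or $\epsilon$. We write $\Et(\cS)$ for the category of Frobenius monoids and homomorphisms. As for commutative monoids, $I$ is initial and $\otimes$ is the coproduct, with injections $\iota_1=\id\otimes\eta$ and $\iota_2=\eta\otimes\id$ and copairing $[f,g]=\mu(f\otimes g)$.

For a Frobenius monoid $X$, the set $\Gamma X=\cS(I,X)$ is a commutative monoid under $a\cdot b=\mu(a\otimes b)$. Write $\ell_a=\mu(a\otimes\id)\colon X\to X$ for multiplication by $a$. Associativity and commutativity give the first identities in
\begin{equation}\label{eq.slide}
\ell_a\mu=\mu(\ell_a\otimes\id)=\mu(\id\otimes\ell_a),\qquad
\delta\ell_a=(\ell_a\otimes\id)\delta=(\id\otimes\ell_a)\delta .
\end{equation}
These imply $\ell_a^\dagger=\ell_a$, and the remaining identities follow by transposing. Comparing connected diagrams gives
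\begin{equation}\label{eq.cup}
\ell_{\cu_X}=\delta\mu\colon X\otimes X\to X\otimes X .
\end{equation}
Finally, for $a\in\Gamma(X\otimes Y)$ we have
\begin{equation}\label{eq.name}
\iota_2^\dagger\,\ell_a\,\iota_1=(\epsilon_X\otimes\id)\,\ell_a\,(\id\otimes\eta_Y)=(\ca_X\otimes\id)(\id\otimes a).
\end{equation}
By duality, this formula defines a bijection $\Gamma(X\otimes Y)\to\cS(X,Y)$.

\begin{lemma}\label{lem.hom}
Let $f\colon X\to Y$ be a homomorphism, and let $a\in\Gamma X$ and $b\in\Gamma Y$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $f\ell_a=\ell_{fa}f$ and $\ell_af^\dagger=f^\dagger\ell_{fa}$.
\item $f^\dagger\ell_bf=\ell_{f^\dagger b}$.
\item A Frobenius structure is determined by $\mu$ and $\eta$. If $f$ is invertible, then it preserves $\delta$ and $\epsilon$, and $f^\dagger=f^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equation of (a) holds because $f$ preserves $\mu$, and the second is its transpose. For (b) we compute
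\begin{align*}
\ca_X(\id\otimes f^\dagger\ell_bf)&=\ca_Y(f\otimes\ell_bf)=\ca_Y(f\mu_X\otimes b)\\
&=\ca_X(\mu_X\otimes f^\dagger b)=\ca_X(\id\otimes\ell_{f^\dagger b}),
\end{align*}
and cancel the duality.

For (c), let $\delta$ and $\delta'$ both extend $(\mu,\eta)$ to Frobenius structures, with cups $\cu$ and $\cu'$. By \eqref{eq.cup} we have $\cu\cdot\cu'=\delta\mu\delta'\eta=\cu$, and likewise $\cu'\cdot\cu=\cu'$. So $\cu=\cu'$, and \eqref{eq.cup} gives $\delta\mu=\delta'\mu$. As $\mu$ is a split epimorphism, $\delta=\delta'$. A comultiplication has at most one counit, so the two structures agree. By transport of structure, an invertible homomorphism therefore preserves $\delta$ and $\epsilon$. Then $\ca_Y(f\otimes f)=\ca_X$, which says that $f^\dagger f=\id$.
\end{proof}

\subsection{Coequalisers are split idempotents}

\begin{defn}
Given homomorphisms $f,g\colon X\to Y$, put $e(f,g)=[f,g]\,\cu_X\in\Gamma Y$. A \define{gluing} of $f$ and $g$ is a homomorphism of Frobenius monoids $q\colon Y\to Q$ such that
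\[
qq^\dagger=\id_Q,\qquad q^\dagger q=\ell_{e(f,g)} .
\]
\end{defn}

\begin{lemma}\label{lem.gluing}
Let $f,g\colon X\to Y$ be homomorphisms and put $e=e(f,g)$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item We have $e\cdot e=e$. A homomorphism $h\colon Y\to Z$ satisfies $hf=hg$ if and only if $h\ell_e=h$.
\item If $\ell_e=rq$ with $qr=\id_Q$, then $Q$ has a Frobenius structure for which $q$ is a gluing.
\item Every gluing of $f$ and $g$ is their coequaliser in $\Et(\cS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $k=[f,g]$, a homomorphism. By \eqref{eq.cup} the element $\cu_X$ is idempotent, and hence so is $e=k\cu_X$. Also $\ell_ef=\ell_ek\iota_1=k\delta\mu\iota_1=k\delta$, and in the same way $\ell_eg=k\delta$. So $h\ell_e=h$ implies $hf=hg$. Conversely, if $hf=hg$ then $he=hf\mu\delta\eta=\eta_Z$, so $h\ell_e=\ell_{he}h=h$.

(b) Define
\[
\mu_Q=q\mu(r\otimes r),\quad \eta_Q=q\eta,\quad \delta_Q=(q\otimes q)\delta r,\quad \epsilon_Q=\epsilon r .
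\]
Each Frobenius axiom equates two connected diagrams with at least one external wire. Such a diagram for $Q$ is the same diagram for $Y$, with $r$ on each input, $q$ on each output, and $\ell_e$ on each internal wire. By \eqref{eq.slide} the copies of $\ell_e$ can be moved to an external wire, where they vanish because $\ell_er=r$ and $q\ell_e=q$. So the axioms for $Q$ follow from those for $Y$. The same moves give $\mu_Q(q\otimes q)=q\mu(\ell_e\otimes\ell_e)=q\mu$, so $q$ is a homomorphism. They also give $\ca_Q(q\otimes\id)=\epsilon\ell_e\mu(\ell_e\otimes r)=\ca_Y(\id\otimes r)$, so $q^\dagger=r$.

(c) We have $q\ell_e=qq^\dagger q=q$, so $qf=qg$ by (a). If $hf=hg$, then $h=h\ell_e=(hq^\dagger)q$. Since $q$ and $q\otimes q$ are split epimorphisms in $\cS$, this factorisation is unique and $hq^\dagger$ is a homomorphism.
\end{proof}

\begin{prop}\label{prop.et}
Let $\cS$ be idempotent complete. Then $\Et(\cS)$ is finitely cocomplete, and its coequalisers are exactly the gluings. If $j\colon N\to P$ and $j'\colon M\to P$ form a pushout of $N\xleftarrow{f}X\xrightarrow{g}M$ in $\Et(\cS)$, then
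\begin{equation}\label{eq.bc}
j'^\dagger j=gf^\dagger .
\end{equation}
\end{prop}

\begin{proof}
Finite coproducts exist, and Lemma~\ref{lem.gluing} gives each parallel pair a coequaliser that is a gluing. Any other coequaliser differs from it by an invertible homomorphism, and so is a gluing by Lemma~\ref{lem.hom}(c).

For the last claim, $q=[j,j']$ is a coequaliser of $\iota_1f$ and $\iota_2g$. So $q^\dagger q=\ell_e$, where $e=(f\otimes g)\cu_X=(\id\otimes gf^\dagger)\cu_N$. By \eqref{eq.name},
\[
j'^\dagger j=\iota_2^\dagger q^\dagger q\,\iota_1=(\ca_N\otimes\id)(\id\otimes e)=gf^\dagger .\qedhere
\]
\end{proof}

\subsection{From monoidal categories to cospan algebras}

\begin{defn}
For idempotent complete $\cS$, let $\Dec(\cS)$ be the cospan algebra with base $\Et(\cS)$ and decorations $\Gamma X=\cS(I,X)$. A cospan $(i,o)$ acts by $a\mapsto o^\dagger ia$, and the lax structure is given by $\varphi(a,b)=a\otimes b$ and $\id_I\in\Gamma I$.
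\end{defn}

The action depends only on the isomorphism class of the cospan by Lemma~\ref{lem.hom}(c), and it respects composition by \eqref{eq.bc}. The maps $\varphi$ are natural because transposition commutes with $\otimes$. They induce on $\Gamma X$ the product $a\cdot b$ used above.

A monoidal functor $G\colon\cS\to\cS'$ between idempotent complete categories preserves tensor products and gluings. It therefore induces a right exact functor $\Et(\cS)\to\Et(\cS')$ and compatible maps $\Gamma X\to\Gamma GX$, all of which we denote by $G$. In this way $\Dec$ is a 2-functor.

\section{Decorating corelations is a left adjoint}\label{sec.universal}

We now prove the universal property. We first express the morphisms of $F\Corel$ in terms that any monoidal functor preserves.

\subsection{Inside a decorated corelations category}

For $f$ in $\cC$, write $f$ also for the morphism $\langle f,1,\id\rangle$ of $F\Corel$. For $s\in FN$, put $\hat s=\langle!,s,\id_N\rangle\in\Gamma N$.

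\begin{lemma}\label{lem.inside}
The following hold in $F\Corel$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Each $f$ in $\cC$ is a homomorphism, and $f^\dagger=\langle\id,1,f\rangle$.
\item $\langle i,s,o\rangle=o^\dagger\,\ell_{\hat s}\,i$.
\item The map $s\mapsto\hat s$ is a homomorphism of monoids. It sends $Ff(s)$ to $f\hat s$ for $f\in\cC$, and $F(m^\op)(s)$ to $m^\dagger\hat s$ for $m\in\cM$.
\item If $q\colon Y\to Q$ is a coequaliser of $f,g\colon X\to Y$ in $\cC$, then $q$ is a gluing of $f$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every morphism $f\colon X\to Y$ of $\cC$ commutes with $\nabla$ and $!$. In $\Cospan(\cC)$, both $\ca_Y(f+\id)$ and $\ca_X(\id+f^\op)$ equal $X+Y\xrightarrow{[f,\id]}Y\leftarrow\varnothing$. So $f^\dagger=f^\op$ there, and we apply $J$.

(b) For $o\colon Y\to N$, the pushout of $N+Y\xleftarrow{o+\id}Y+Y\xrightarrow{\nabla}Y$ is $N$, with coprojections $[\id,o]$ and $o$. So Proposition~\ref{prop.fong} gives
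\begin{equation}\label{eq.mult}
\ell_{\langle!,s,o\rangle}=\langle o,s,o\rangle .
\end{equation}
In particular $\ell_{\hat s}=\langle\id,s,\id\rangle$, and (b) follows from the composition rule.

(c) We have $\hat1=\eta$. The composition rule gives $\hat s\cdot\hat t=\ell_{\hat s}\hat t=\langle!,s\cdot t,\id\rangle$ and $f\hat s=\langle!,Ff(s),\id\rangle$. It also gives $m^\dagger\hat s=\langle!,s,m\rangle$, which equals $\langle!,F(m^\op)(s),\id\rangle$ by Proposition~\ref{prop.fong}(a).

(d) Since $q$ is an epimorphism in $\cC$, we have $Q+_YQ=Q$, and so $qq^\dagger=\id$. The pushout of $X\xleftarrow{\nabla}X+X\xrightarrow{[f,g]}Y$ is $Q$, so $e(f,g)=\langle!,1,q\rangle$. By \eqref{eq.mult}, $\ell_{e(f,g)}=\langle q,1,q\rangle=q^\dagger q$.
\end{proof}

\subsection{The universal property}

\begin{thm}\label{thm.universal}
Let $F$ be decorating data and $\cS$ an idempotent complete monoidal category. There is an isomorphism of groupoids
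\[
\SMC(F\Corel,\cS)\cong\Data(F,\Dec(\cS)),
\]
2-natural in $F$ and $\cS$. The functor $G$ corresponding to $(A,\alpha)$ sends $X$ to the underlying object of $AX$, and
\begin{equation}\label{eq.formula}
G\langle i,s,o\rangle=(Ao)^\dagger\,\ell_{\alpha(s)}\,Ai .
\end{equation}
\end{thm}

\begin{proof}
\emph{From functors to data.} Let $G$ be a monoidal functor, with constraints $c\colon GX\otimes GY\to G(X+Y)$ and $c_0\colon I\to G\varnothing$. Let $AX$ be $GX$ with its induced Frobenius structure, and put
\[
Af=Gf,\qquad \alpha(s)=G(\hat s)\,c_0 .
\]
By Lemma~\ref{lem.inside}(a), $A$ is a functor $\cC\to\Et(\cS)$. Its comparison maps for coproducts are
\begin{equation}\label{eq.constraints}
[A\iota_1,A\iota_2]=G(\nabla)\,G(\iota_1+\iota_2)\,c=c,\qquad \eta_{A\varnothing}=c_0,
\end{equation}
which are invertible. By Lemma~\ref{lem.inside}(d) it sends coequalisers to gluings. So $A$ is right exact. By Lemma~\ref{lem.inside}(c), the maps $\alpha_N$ are monoid homomorphisms satisfying \eqref{eq.alpha}. Thus $(A,\alpha)$ is a morphism $F\to\Dec(\cS)$. Applying $G$ to Lemma~\ref{lem.inside}(b) gives \eqref{eq.formula}. Together with \eqref{eq.constraints}, this shows that $(A,\alpha)$ determines $G$ as a monoidal functor.

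\emph{From data to functors.} Given $(A,\alpha)$, define $G$ by \eqref{eq.formula}. For $m\in\cM$, Lemma~\ref{lem.hom}(b) and \eqref{eq.alpha} give
\[
(Am)^\dagger\,\ell_{\alpha(s)}\,Am=\ell_{(Am)^\dagger\alpha(s)}=\ell_{\alpha(F(m^\op)(s))}.
\]
So $G$ respects the relation of Proposition~\ref{prop.fong}(a) and is well defined. It sends each $f\in\cC$ to $Af$, and in particular preserves identities. Since $A$ preserves pushouts, \eqref{eq.bc} and Lemma~\ref{lem.hom}(a) give
\begin{align*}
G\langle i',t,o'\rangle\,G\langle i,s,o\rangle
&=(Ao')^\dagger\,\ell_{\alpha(t)}\,(Ai')(Ao)^\dagger\,\ell_{\alpha(s)}\,Ai\\
&=(Ao')^\dagger\,\ell_{\alpha(t)}\,(Aj')^\dagger(Aj)\,\ell_{\alpha(s)}\,Ai\\
&=(A(j'o'))^\dagger\,\ell_{(Aj')\alpha(t)}\,\ell_{(Aj)\alpha(s)}\,A(ji)\\
&=(A(j'o'))^\dagger\,\ell_{\alpha(Fj(s)\cdot Fj'(t))}\,A(ji).
\end{align*}
So $G$ preserves composition.

Take the invertible homomorphisms $c=[A\iota_1,A\iota_2]$ and $c_0=\eta_{A\varnothing}$ as constraints. They satisfy the coherence axioms, because $A$ preserves finite coproducts and the coherence maps of $F\Corel$ come from $\cC$. By Lemma~\ref{lem.inside}(b), it suffices to check naturality of $c$ on pairs of the forms $(i,i')$, $(o^\dagger,o'^\dagger)$ and $(\ell_{\hat s},\ell_{\hat t})$. The first case is clear. The second follows from it by transposing, since $c^\dagger=c^{-1}$. For the third, $\alpha(\varphi(s,t))=c(\alpha(s)\otimes\alpha(t))$ because $\alpha$ is monoidal, so
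\[
\ell_{\alpha(\varphi(s,t))}\,c=c\,(\ell_{\alpha(s)}\otimes\ell_{\alpha(t)})
\]
by Lemma~\ref{lem.hom}(a). Thus $G$ is a monoidal functor.

The data attached to this $G$ is again $(A,\alpha)$. Indeed, the induced monoid structure on $GX$ is $A(\nabla)c=\mu_{AX}$ and $A(!)c_0=\eta_{AX}$, and it determines the Frobenius structure by Lemma~\ref{lem.hom}(c). Also $G(\hat s)c_0=\ell_{\alpha(s)}\eta=\alpha(s)$. So the two constructions are mutually inverse.

\emph{2-cells.} A monoidal natural isomorphism $\theta\colon G\Rightarrow G'$ commutes with the images of $\mu$, $\eta$, each $f\in\cC$, and each $\hat s$. So it is a 2-cell $(A,\alpha)\Rightarrow(A',\alpha')$. Conversely, let $\theta$ be such a 2-cell. It intertwines $Ai$ and $A'i$ by naturality. It intertwines $(Ao)^\dagger$ and $(A'o)^\dagger$ because $\theta_X^\dagger=\theta_X^{-1}$. It intertwines $\ell_{\alpha(s)}$ and $\ell_{\alpha'(s)}$ by Lemma~\ref{lem.hom}(a). By \eqref{eq.formula} it is natural on $F\Corel$, and by \eqref{eq.constraints} it is monoidal.

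\emph{Naturality.} The definition of $(A,\alpha)$ in terms of $G$ is visibly 2-natural in $\cS$. It is 2-natural in $F$ because $(B,\beta)\Corel$ is a hypergraph functor sending $f$ to $Bf$ and, up to its unit constraint, $\hat s$ to $\widehat{\beta(s)}$, while $\theta\Corel$ has components $\theta_X$.
\end{proof}

Equivalently, $F\mapsto\overline{F\Corel}$ is left biadjoint to $\Dec$. The undecorated case is worth recording. Let $1_\cC$ be the decorating data with base $\cC$, with $\cM=\cI$, and with a single decoration on each object. Then $1_\cC\Corel=\Cospan(\cC)$. A morphism out of $1_\cC$ is just a right exact functor between the bases, and a 2-cell is just a natural isomorphism.

\begin{cor}
For finitely cocomplete $\cC$ and idempotent complete $\cS$, monoidal functors $\Cospan(\cC)\to\cS$ are the same as right exact functors $\cC\to\Et(\cS)$.
\end{cor}

Next we remove the hypothesis on the target. For a hypergraph category $\cH$, let $\Map(\cH)$ be the category whose objects are those of $\cH$, with their specified Frobenius structures, and whose morphisms are the homomorphisms. It is a full subcategory of $\Et(\bar\cH)$ that contains $I$ and is closed under $\otimes$.

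\begin{cor}\label{cor.hyp}
For any hypergraph category $\cH$, formula \eqref{eq.formula} identifies $\Hyp(F\Corel,\cH)$ with the groupoid of those morphisms $(A,\alpha)\colon F\to\Dec(\bar\cH)$ for which $A$ takes values in $\Map(\cH)$. For any monoidal category $\cS$, it identifies $\SMC(F\Corel,\cS)$ with the groupoid of those $(A,\alpha)\colon F\to\Dec(\bar\cS)$ for which every $AX$ has its underlying object in $\cS$.
\end{cor}

\begin{proof}
In Theorem~\ref{thm.universal}, $AX$ is the object $GX$ with its induced Frobenius structure.
\end{proof}

\section{Hypergraph categories with gluings are reflective in $\Data$}\label{sec.gluings}

Corollary~\ref{cor.hyp} carries a side condition on $A$. In this section we find out exactly when it can be absorbed into the decorating data of the target.

\subsection{Where the right adjoint exists}

\begin{defn}
A hypergraph category $\cH$ \define{has gluings} if every parallel pair in $\Map(\cH)$ has a gluing that lies in $\Map(\cH)$. These hypergraph categories form a full sub-2-category $\Hypgl$ of $\Hyp$.
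\end{defn}

By Proposition~\ref{prop.et}, the condition says that $\Map(\cH)$ is closed, up to isomorphism, under finite colimits in $\Et(\bar\cH)$. In that case $\Dec(\bar\cH)$ restricts to a cospan algebra
\[
\RR\cH=(\Map(\cH),\ \cH(I,-)),
\]
and we obtain a 2-functor $\RR\colon\Hypgl\to\Data$.

\begin{ex}
Take finite sets and relations, or finite sets and matrices over a field, with the Frobenius structures that copy elements. An idempotent of $\Gamma Y$ is a subset of $Y$, and restriction to that subset is a homomorphism splitting it. So both categories have gluings.
\end{ex}

\begin{ex}\label{ex.cospans}
Every decorated cospan category has gluings. Indeed, suppose that $\cM=\cI$ and that $\langle i,s,o\rangle$ preserves $\eta$. Then $\langle!,s,o\rangle=\langle!,1,\id\rangle$, so $o$ is invertible and $s=1$. Hence $\langle i,s,o\rangle$ comes from a unique morphism of $\cC$, namely $o^{-1}i$. Thus $J\colon\cC\to\Map(F\Cospan)$ is an isomorphism, and Lemma~\ref{lem.inside}(d) provides the gluings.
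\end{ex}

A hypergraph category without gluings appears in Proposition~\ref{prop.nogluings}.

\begin{thm}\label{thm.sharp}
For a hypergraph category $\cH$ the following are equivalent.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\cH$ has gluings.
\item There exist decorating data $R$ and a hypergraph functor $\varepsilon\colon R\Corel\to\cH$ such that, for every $F$, the functor
\[
\Data(F,R)\to\Hyp(F\Corel,\cH),\qquad d\mapsto\varepsilon\circ d\Corel,
\]
is bijective on objects.
\item There exist $R$ and $\varepsilon$ such that, for every $F$, this functor is an equivalence.
\end{enumerate}
When these hold we may take $R=\RR\cH$. The displayed functors are then isomorphisms, and $\varepsilon$ is an identity-on-objects isomorphism of hypergraph categories.
\end{thm}

\begin{proof}
Assume (i). The full inclusion $\Map(\cH)\subseteq\Et(\bar\cH)$ then preserves and reflects finite colimits. So Corollary~\ref{cor.hyp} reads
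\[
\Hyp(F\Corel,\cH)\cong\Data(F,\RR\cH),
\]
2-naturally in $F$. This gives (ii) and (iii), with $\varepsilon$ corresponding to the identity of $\RR\cH$. This $\varepsilon$ is the identity on objects, and it sends $\langle\iota_1,a,\iota_2\rangle$ to $\iota_2^\dagger\ell_a\iota_1$. By \eqref{eq.name} it is bijective on homsets, so it is an isomorphism.

Now assume (ii) or (iii). Let $\cC_R$ be the base of $R$, and let $B\colon\cC_R\to\Et(\bar\cH)$ be the right exact functor attached to $\varepsilon$. It takes values in $\Map(\cH)$. We claim that for every finitely cocomplete $\cC$:
\begin{itemize}
\item[$(*)$] composition with $B$ is an equivalence from the groupoid of right exact functors $\cC\to\cC_R$ to the groupoid of right exact functors $\cC\to\Et(\bar\cH)$ with values in $\Map(\cH)$.
\end{itemize}
Under (iii), this is the case $F=1_\cC$, by Corollary~\ref{cor.hyp}. Under (ii), that case gives a bijection on objects. Let $\mathbb I$ be the category with two uniquely isomorphic objects. A natural isomorphism between right exact functors on $\cC$ is the same as a right exact functor on $\cC\times\mathbb I$. So the case $F=1_{\cC\times\mathbb I}$ gives a bijection on morphisms, and $(*)$ holds again.

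We apply $(*)$ twice. First, $\FinSet$ is the free finitely cocomplete category on one object. So every isomorphism $BU\cong BU'$ is the image of an isomorphism $U\cong U'$.

Second, the free finitely cocomplete category on one arrow is the category $\FinSet^{\to}$ of functions between finite sets. Each of its objects is a finite coproduct of functions $n\to1$. The right exact functor determined by an arrow $h\colon U\to V$ sends $0\to1$ to $U$. For $n\geq1$ it sends $n\to1$ to the $n$-fold pushout $V+_U\dots+_UV$. If $h$ is an epimorphism, all these pushouts are $V$. So when $h$ is a split epimorphism in $\Map(\cH)$, the functor $\FinSet^\to\to\Et(\bar\cH)$ that it determines can be chosen with values in $\Map(\cH)$. By $(*)$, the arrow $h$ is then isomorphic to the image under $B$ of an arrow of $\cC_R$.

Let $f,g\colon X\to Y$ be any parallel pair in $\Map(\cH)$, and consider the span
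\[
Y\xleftarrow{\ [f,\id]\ }X\otimes Y\xrightarrow{\ [g,\id]\ }Y .
\]
Its pushout in $\Et(\bar\cH)$ is the coequaliser of $f$ and $g$. Both legs are split epimorphisms, so both lift to $\cC_R$ up to isomorphism. The resulting isomorphism between the images of the two domains lifts as well. Hence the whole span is isomorphic to the image of a span in $\cC_R$. Let $P$ be the pushout of the latter. Then $BP$ is a coequaliser of $f$ and $g$ in $\Et(\bar\cH)$, and it lies in $\Map(\cH)$. By Proposition~\ref{prop.et} it is a gluing, which proves (i).
\end{proof}

\subsection{The reflection}

Gluings can be added freely. Given $\cH$, let $\cP$ be the smallest replete full subcategory of $\Et(\bar\cH)$ that contains $\Map(\cH)$ and is closed under finite colimits. Let $\cH^+$ have the objects of $\cP$, and all morphisms of $\bar\cH$ between their underlying objects. This is a hypergraph category with $\Map(\cH^+)=\cP$, so it has gluings. It contains $\cH$ as a full hypergraph subcategory.

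\begin{lemma}\label{lem.plus}
If $\cK$ has gluings, then restriction $\Hyp(\cH^+,\cK)\to\Hyp(\cH,\cK)$ is an equivalence.
\end{lemma}

\begin{proof}
Every object of $\cH^+$ is a retract of an object of $\cH$. So monoidal natural isomorphisms extend uniquely from $\cH$ to $\cH^+$, and restriction is fully faithful.

A hypergraph functor $G\colon\cH\to\cK$ extends to $\bar G\colon\bar\cH\to\bar\cK$, which is right exact on Frobenius monoids. The Frobenius monoids whose image is isomorphic to an object of $\Map(\cK)$ include those of $\Map(\cH)$. They are closed under finite colimits because $\cK$ has gluings. So they include all of $\cP$. Transporting $\cH^+\to\bar\cH\to\bar\cK$ along such isomorphisms gives a monoidal functor $\cH^+\to\cK$ that extends $G$ up to isomorphism. It is a hypergraph functor by Lemma~\ref{lem.hom}(c).
\end{proof}

\begin{thm}\label{thm.reflect}
The 2-functor $\RR\colon\Hypgl\to\Data$ is fully faithful, and has left biadjoint $F\mapsto(F\Corel)^+$. A cospan algebra $F$ is equivalent to one in the image of $\RR$ if and only if $J\colon\cC\to\Map(F\Corel)$ is fully faithful. In that case $F\cong\RR(F\Corel)$.
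\end{thm}

\begin{proof}
For $\cH$ and $\cK$ with gluings, Theorem~\ref{thm.sharp} gives isomorphisms
\[
\Hyp(\cH,\cK)\cong\Hyp((\RR\cH)\Corel,\cK)\cong\Data(\RR\cH,\RR\cK).
\]
By naturality in the target, their composite is $G\mapsto\RR G$. So $\RR$ is fully faithful. The biadjunction is the composite of the natural equivalences
\[
\Hyp((F\Corel)^+,\cK)\simeq\Hyp(F\Corel,\cK)\cong\Data(F,\RR\cK).
\]

For $F=\RR\cH$, the composite of $J$ with the isomorphism $\varepsilon$ is the identity of $\Map(\cH)$. So $J$ is fully faithful, and this property is invariant under equivalence. Conversely, if $J$ is fully faithful then it is an isomorphism, and $F\Corel$ has gluings by Lemma~\ref{lem.inside}(d). For a cospan algebra the map $s\mapsto\hat s$ is bijective. By Lemma~\ref{lem.inside}(c), it forms with $J$ an isomorphism $F\to\RR(F\Corel)$.
\end{proof}

The condition on $J$ plays the role that comprehensive diagonals and unique choice play in \cite{BSSS}. It also gives a second meaning to the functor $\Kan$.

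\begin{cor}
For decorating data $F$ with $\cM=\cI$ and any decorating data $F'$, we have $\Hyp(F'\Corel,F\Cospan)\cong\Data(F',\Kan F)$. In particular, hypergraph functors $\Cospan(\cC')\to\Cospan(\cC)$ are the same as right exact functors $\cC'\to\cC$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm.fs} and Example~\ref{ex.cospans}, $J$ is fully faithful for the cospan algebra $\Kan F$. So $\Kan F\cong\RR(F\Cospan)$, and Theorem~\ref{thm.sharp} applies. For the last claim take $F'=1_{\cC'}$ and $F=1_\cC$.
\end{proof}

\begin{rmk}\label{rmk.left}
There is no such theorem on the other side, for $(-)\Corel$ or for $\Phi$. Let $T_\cC$ be the cospan algebra on $\cC$ with a single decoration on each object. A morphism $L\to T_\cC$ is just a right exact functor $\cC_L\to\cC$ between the bases. All homsets of $T_\cC\Corel$ are singletons. So a hypergraph functor into it is just a function on objects, and any two are uniquely isomorphic.

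Suppose that $w\colon\cH\to L\Corel$ were a universal arrow in the ordinary sense. Taking $\cC=\mathbb I$ shows that $w$ is bijective on objects. Taking $\cC=\{0<1\}$ then yields a right exact functor with constant value $1$, which is impossible. Suppose instead that $w$ is universal in the bicategorical sense. Taking $\cC=\cC_L$ shows that the identity of $\cC_L$ is isomorphic to the constant functor at $\varnothing$. There is an equivalence from $\cH$ to some $\Phi(F)$, as we recover in the next section, and it factors through $w$ up to isomorphism. So every object of $\cH$ is isomorphic to $I$.

In particular, the adjunction $\Alg\dashv\Phi$ of \cite[Thm.~6.6]{FSa} cannot be read as a bijection of homsets when functors preserve colimits only up to isomorphism. We do not use that adjunction. Its main consequence, that every hypergraph category and functor is obtained up to equivalence, is correct and is reproved below.
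\end{rmk}

\section{$\Hyp$ is a localisation of $\Data$}\label{sec.local}

A hypergraph category without gluings has no universal presentation by decorating data. We show here that its presentations still form a contractible category, and that the same is true for chains of hypergraph functors. This is enough to rebuild all of $\Hyp$.

In this section $\Data$ and $\calg$ are the \emph{ordinary} categories of \cite{FSa}, while $\Hyp$ keeps its 2-cells. The \define{Dwyer--Kan localisation} $\cA[W^{-1}]$ of a category $\cA$ at a class of morphisms $W$ is the $\infty$-category obtained by universally inverting $W$.

\subsection{Categories of presentations}

Let $p\colon\cA\to\cB$ be a functor from a category to a 2-category whose 2-cells are invertible. Let $\sigma=(b_0\xrightarrow{G_1}\cdots\xrightarrow{G_n}b_n)$ be a chain in $\cB$, with $n\geq0$. An object of the \define{fibre} $\cA_\sigma$ consists of a chain $a_0\xrightarrow{d_1}\cdots\xrightarrow{d_n}a_n$ in $\cA$, equivalences $w_k\colon pa_k\to b_k$, and 2-cells $\omega_k\colon G_kw_{k-1}\Rightarrow w_k\,p(d_k)$. A morphism to another such object, written with primes, consists of morphisms $t_k\colon a_k\to a'_k$ and 2-cells $\tau_k\colon w_k\Rightarrow w'_k\,p(t_k)$ such that
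\begin{equation}\label{eq.fibre}
t_kd_k=d'_kt_{k-1},\qquad (\tau_kd_k)\circ\omega_k=(\omega'_kt_{k-1})\circ(G_k\tau_{k-1}).
\end{equation}
Here we omit $p$ when whiskering.

\begin{lemma}\label{lem.key}
Let $W$ be the class of morphisms that $p$ sends to equivalences. If every fibre $\cA_\sigma$ has contractible nerve, then $p$ induces an equivalence $\cA[W^{-1}]\simeq\cB$.
\end{lemma}

When $\cB$ is an ordinary category this is Hinich's Key Lemma \cite[\S1.3]{Hin}. His argument extends to our case, as we show in Appendix~\ref{app}.

To describe the fibres of $\Phi$, define a \define{cover} of a hypergraph category $\cH$ to be a right exact functor $A\colon\cC\to\Et(\bar\cH)$ that takes values in $\Map(\cH)$ and is essentially surjective onto it.

\begin{lemma}\label{lem.cover}
Let $F$ be a cospan algebra, and let $w\colon F\Corel\to\cH$ correspond to $(A,\alpha)$ under Corollary~\ref{cor.hyp}. Then $w$ is an equivalence in $\Hyp$ if and only if $A$ is a cover and $\alpha$ is invertible.
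\end{lemma}

\begin{proof}
A hypergraph functor is an equivalence in $\Hyp$ exactly when it is fully faithful and induces an essentially surjective functor on $\Map$. The condition is necessary because the components of a 2-cell are homomorphisms. It is sufficient because a monoidal inverse built from invertible homomorphisms preserves Frobenius structures, by Lemma~\ref{lem.hom}(c).

By \eqref{eq.name}, $w$ is fully faithful if and only if it is bijective on each set $\Gamma X$. For a cospan algebra, $s\mapsto\hat s$ identifies $FX$ with $\Gamma X$, and $w$ acts on this set by $\alpha_X$.
\end{proof}

Fix a chain $\sigma=(\cH_0\xrightarrow{G_1}\cdots\xrightarrow{G_n}\cH_n)$ in $\Hyp$. Define a category $\cQ_\sigma$ as follows. An object is a chain of finitely cocomplete categories and right exact functors $\cC_0\xrightarrow{d_1}\cdots\xrightarrow{d_n}\cC_n$, with covers $A_k\colon\cC_k\to\Et(\bar\cH_k)$ and natural isomorphisms $\omega_k\colon G_kA_{k-1}\Rightarrow A_kd_k$. A morphism consists of right exact functors $t_k$ and natural isomorphisms $\tau_k\colon A_k\Rightarrow A'_kt_k$ satisfying \eqref{eq.fibre}.

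\begin{lemma}\label{lem.forget}
Forgetting the decorations gives an equivalence from the fibre $\calg_\sigma$ of $\Phi$ to $\cQ_\sigma$.
\end{lemma}

\begin{proof}
We translate the definition of the fibre using Corollary~\ref{cor.hyp}, its naturality, and Lemma~\ref{lem.cover}. An object of $\calg_\sigma$ becomes an object of $\cQ_\sigma$ together with three further pieces of data. These are cospan algebras $F_k$ on $\cC_k$, monoidal natural isomorphisms $\alpha_k\colon F_k\Rightarrow\Gamma A_k$, and monoidal natural transformations $\rho_k\colon F_{k-1}\Rightarrow F_kd_k$. The condition that $\omega_k$ be a 2-cell reads
\begin{equation}\label{eq.rho}
\alpha_k\rho_k=\Gamma(\omega_k)\,G_k\,\alpha_{k-1}.
\end{equation}
Every object of $\cQ_\sigma$ arises in this way: take $F_k=\Gamma A_k$ and $\alpha_k=\id$, and define $\rho_k$ by \eqref{eq.rho}. This $\rho_k$ is natural with respect to all cospans because $\omega_k$ is invertible.

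A lift of a morphism $(t,\tau)$ consists of monoidal natural transformations $\gamma_k\colon F_k\Rightarrow F'_kt_k$ such that
\[
\alpha'_k\gamma_k=\Gamma(\tau_k)\alpha_k,\qquad \gamma_k\rho_k=\rho'_k\gamma_{k-1}.
\]
The first equation has a unique solution, since $\alpha'_k$ is invertible. The second then holds automatically. Indeed, by \eqref{eq.rho}, composing its two sides with $\alpha'_k$ gives
\[
\Gamma\big((\tau_kd_k)\circ\omega_k\big)\,G_k\,\alpha_{k-1}
\quad\text{and}\quad
\Gamma\big((\omega'_kt_{k-1})\circ(G_k\tau_{k-1})\big)\,G_k\,\alpha_{k-1},
\]
which agree by \eqref{eq.fibre}. So the forgetful functor is also fully faithful.
\end{proof}

\begin{lemma}\label{lem.contract}
The category $\cQ_\sigma$ has contractible nerve.
\end{lemma}

\begin{proof}
We first exhibit an object $Z=(\cC^0_k,d^0_k,A^0_k,\omega^0_k)$, following the construction of $\Alg$ in \cite{FSa}. Let $\cC^0_k$ be the category of finite lists of objects of $\cH_k$ and label-preserving functions. It is the free finitely cocomplete category on the set of objects of $\cH_k$. Let $A^0_k$ send a list to its tensor product, and let $d^0_k$ apply $G_k$ to each entry. The monoidal constraints of $G_k$ provide $\omega^0_k$.

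Given any object $Q=(\cC_k,d_k,A_k,\omega_k)$, we define an object $P(Q)$. Its $k$th category consists of the triples
\[
(X,X^0,\xi),\qquad X\in\cC_k,\quad X^0\in\cC^0_k,\quad \xi\colon A_kX\xrightarrow{\ \cong\ }A^0_kX^0\ \text{ in }\Map(\cH_k),
\]
with pairs of morphisms that commute with the isomorphisms $\xi$. As $A_k$ and $A^0_k$ are right exact, this category has finite colimits, computed componentwise. The transition functors
\[
(X,X^0,\xi)\longmapsto\big(d_kX,\ d^0_kX^0,\ \omega^0_k\circ G_k\xi\circ\omega_k^{-1}\big)
\]
are therefore right exact. The functor $(X,X^0,\xi)\mapsto A_kX$ is a cover, because both $A_k$ and $A^0_k$ are. With the isomorphisms $\omega_k$, this completes the definition of $P(Q)$.

A morphism $(t,\tau)\colon Q\to Q'$ induces right exact functors
\[
(X,X^0,\xi)\longmapsto(t_kX,\ X^0,\ \xi\circ\tau_k^{-1}).
\]
By \eqref{eq.fibre}, these commute strictly with the transition functors. With the isomorphisms $\tau_k$ they form a morphism $P(Q)\to P(Q')$, and this makes $P$ an endofunctor of $\cQ_\sigma$.

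The first projections, with identity isomorphisms, form a morphism $P(Q)\to Q$. The second projections, with the isomorphisms $\xi$, form a morphism $P(Q)\to Z$. In this case \eqref{eq.fibre} holds by the definition of the transition functors. Both morphisms are natural in $Q$, the second because $(\xi\circ\tau_k^{-1})\circ\tau_k=\xi$. We thus have natural transformations
\[
\id\ \Longleftarrow\ P\ \Longrightarrow\ \mathrm{const}_Z ,
\]
so the identity of the nerve is homotopic to a constant map.
\end{proof}

\subsection{The localisation theorem}

\begin{thm}\label{thm.local}
Let $W$ be the class of morphisms $d$ of $\Data$ for which $d\Corel$ is an equivalence in $\Hyp$. Then $(-)\Corel$ induces an equivalence
\[
\Data[W^{-1}]\ \simeq\ \Hyp .
\]
The same holds with $\calg$ in place of $\Data$.
\end{thm}

\begin{proof}
For $\calg$, combine Lemmas~\ref{lem.key}, \ref{lem.forget} and~\ref{lem.contract}. By Theorem~\ref{thm.fs}, the natural morphisms $u_F\colon F\to\Kan F$ lie in $W$. So $\Kan$ and the inclusion $\calg\subseteq\Data$ both preserve $W$, and they induce mutually inverse equivalences between the localisations.
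\end{proof}

In particular, the mapping space from $F$ to $F'$ in $\Data[W^{-1}]$ is equivalent to the groupoid $\Hyp(F\Corel,F'\Corel)$. So the ordinary category $\Data$ and the class $W$ determine all hypergraph functors and all monoidal natural transformations between them.

\section{An application: reaction networks}\label{sec.application}

Fong and Sarazola used their recipe to reconstruct Baez and Pollard's functor. We finish by describing every hypergraph functor with the same domain and codomain.

\subsection{Open dynamical systems and semialgebraic relations}

We recall the setting from \cite{BP} and \cite[\S7]{FSa}. A function $f\colon X\to Y$ of finite sets gives maps $f^*\colon\R^Y\to\R^X$, by precomposition, and $f_*\colon\R^X\to\R^Y$, by summing over fibres. Let $DX$ be the set of polynomial vector fields on $\R^X$, with $Df(v)=f_*vf^*$. This is decorating data on $\FinSet$ with $\cM=\cI$, and $\Dynam=D\Cospan$. The monoid structure on $DX$ is addition.

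The hypergraph category $\sarel$ has objects $V_X=\R^X\oplus\R^X$, for finite sets $X$, and semialgebraic relations as morphisms. A point $(c,\phi)$ of $V_X$ records concentrations and flows. The multiplication relates $((c,\phi),(c,\phi'))$ to $(c,\phi+\phi')$, and the unit is $\{(c,0)\mid c\in\R^X\}$. The maps $\delta$ and $\epsilon$ are the converse relations. Thus $\cu$ is the set of pairs $((c,\phi),(c,-\phi))$, and the transpose of a relation is its converse with all flows negated.

\begin{prop}\label{prop.nogluings}
The hypergraph category $\sarel$ does not have gluings. Hence $(-)\Corel\colon\Data\to\Hyp$ has neither a right adjoint nor a right biadjoint.
\end{prop}

\begin{proof}
For $t\in\R$, let $h_t\colon V_1\to V_\varnothing$ be the relation that holds at $(c,\phi)$ exactly when $c=t$. This is a homomorphism. No concentration equals both $0$ and $1$, so $e=e(h_0,h_1)$ is the empty relation. For a gluing $q\colon V_\varnothing\to Q$, the identity $\id_Q=q\ell_eq^\dagger$ would then be empty. This is impossible, since every $V_X$ is nonempty. The second claim follows from Theorem~\ref{thm.sharp}.
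\end{proof}

\subsection{Every black box functor is a steady state functor}

Although $\sarel$ lacks gluings, Corollary~\ref{cor.hyp} still applies to it. For a finite set $K$, let $S_KX$ be the additive group of all functions $\R^{K\times X}\to\R^{K\times X}$ with semialgebraic graph. We write $f^*$ and $f_*$ also for the maps attached to $K\times f$, and make $S_K$ a functor by $S_Kf(w)=f_*wf^*$.

\begin{thm}
Let $K$ be a finite set, and let $\lambda_X\colon DX\to S_KX$ be additive maps, natural in $X\in\FinSet$. There is a hypergraph functor $\blacksquare_\lambda\colon\Dynam\to\sarel$ with $\blacksquare_\lambda X=V_{K\times X}$ and
\[
\blacksquare_\lambda\langle i,v,o\rangle=\{(i^*c,I,o^*c,O)\mid\lambda(v)(c)+i_*I-o_*O=0\}.
\]
Every hypergraph functor $\Dynam\to\sarel$ is isomorphic to one of this form.
\end{thm}

\begin{proof}
By Corollary~\ref{cor.hyp}, a hypergraph functor is a pair $(A,\alpha)$ with $A$ taking values in $\Map(\sarel)$. A right exact functor on $\FinSet$ is determined up to isomorphism by its value on a point, which may be any $V_K$. So we may assume that $A$ is the functor $X\mapsto V_K^{\otimes X}$, that is,
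\[
AX=V_{K\times X},\qquad Af=\{((f^*c,\phi),(c,f_*\phi))\}.
\]
Since $\cM=\cI$, the datum $\alpha$ is any natural family of monoid homomorphisms $DX\to\Gamma AX$.

An element of $\Gamma AX$ is a semialgebraic subset $U\subseteq V_{K\times X}$. Write $U_c=\{\phi\mid(c,\phi)\in U\}$. The product is given by $(U\cdot U')_c=U_c+U'_c$, and the unit has all fibres equal to $\{0\}$. If $U_c+U'_c=\{0\}$, then $U_c$ has exactly one element. So the invertible elements of $\Gamma AX$ are exactly the graphs $\Gr(w)$ with $w\in S_KX$. We also have
\[
\Gr(w)\cdot\Gr(w')=\Gr(w+w'),\qquad Af\circ\Gr(w)=\Gr(f_*wf^*).
\]
As $DX$ is a group, $\alpha$ takes values in the invertible elements. So the possible $\alpha$ are exactly the composites $\Gr\circ\lambda$, with $\lambda$ additive and natural.

It remains to evaluate \eqref{eq.formula}. The relation $Ai$ relates $(i^*c,I)$ to $(c,i_*I)$. Multiplication by $\Gr(\lambda(v))$ then adds $\lambda(v)(c)$ to the flow. Finally, $Ao$ is invariant under negating flows, so $(Ao)^\dagger$ is its converse, which relates $(c,o_*O)$ to $(o^*c,O)$. The composite is the stated relation.
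\end{proof}

Baez and Pollard's functor is the case where $K$ is a point and $\lambda(v)=v$. The theorem says that every other black box functor $\Dynam\to\sarel$ first reinterprets the vector field, additively and naturally, and then takes steady states.

\appendix
\section{The localisation criterion}\label{app}

For an $\infty$-category $\cA$ with a subcategory $W$ containing the equivalences, let $w\mathrm{Fun}([n],\cA)$ be the $\infty$-category of chains of length $n$ and natural transformations with components in $W$. The \define{Rezk nerve} of $(\cA,W)$ is the simplicial space whose $n$th term is the classifying space of $w\mathrm{Fun}([n],\cA)$. Mazel-Gee proved that the $\infty$-category generated by the Rezk nerve is $\cA[W^{-1}]$, naturally in $(\cA,W)$ \cite[Thm.~3.8]{MG}.

\begin{proof}[Proof of Lemma~\ref{lem.key}]
Regard $\cB$ as an $\infty$-category, equipped with its subcategory of equivalences. Its localisation is $\cB$ itself. By Mazel-Gee's theorem, it suffices to show that for every $n$ the functor
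\[
w\mathrm{Fun}([n],\cA)\longrightarrow w\mathrm{Fun}([n],\cB)
\]
is a weak homotopy equivalence. The category $[n]$ is free on a chain of $n$ arrows. So the target is equivalent to the 2-groupoid of chains in $\cB$, pseudonatural equivalences, and modifications. The comma category of the displayed functor over a chain $\sigma$ is then the category $\cA_\sigma$ of Section~\ref{sec.local}, which is contractible by hypothesis. Quillen's Theorem~A for $\infty$-categories \cite[Thm.~4.1.3.1, Prop.~4.1.1.3]{Lur} says that a functor with contractible comma categories is a weak homotopy equivalence. This completes the proof.
\end{proof}

\end{document}
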